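# Global critical points, Lauricella functions and Whitham-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $g$-phase Whitham-type systems which Kodama, Konopelchenko and Schief derived from the Euler–Poisson–Darboux equations are studied in the large. For exponents in $(0,1)$, such a system is shown to be strictly hyperbolic everywhere if and only if the two exponents attached to each cycle add up to one. For alternating exponents $\varepsilon,1-\varepsilon$ and monotone initial data with analytic inverse, the underlying Lauricella-type function has exactly one absolute maximum among configurations of all genera. This critical point has finite genus and solves the Cauchy problem for all times. The resulting family of solutions contains the KdV case at $\varepsilon=\frac12$ and tends to the entropy solution of the Hopf equation as $\varepsilon\to1$.

## 1. Introduction

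Slow modulations of integrable waves are governed by diagonal systems
$$\frac{\partial\beta_i}{\partial t_2}=\lambda_i(\beta_1,\dots,\beta_N)\frac{\partial\beta_i}{\partial t_1},\qquad i=1,\dots,N\tag{1}$$
(see [2, 3]), which are solved locally by Tsarev's hodograph method [4]. Kodama, Konopelchenko and Schief [1] recognised the hodograph equations as the equations for the critical points of a function $\Theta=\Theta^0+t_1\Theta^1+t_2\Theta^2$. They applied $g$ Darboux-type transformations to the Euler–Poisson–Darboux system
$$(x_i-x_k)\,\partial_i\partial_k f=\varepsilon_k\,\partial_if-\varepsilon_i\,\partial_kf,\qquad \partial_i=\partial/\partial x_i,\tag{2}$$
and obtained a semi-Hamiltonian system (1) for any exponents $\varepsilon_i$. For $\varepsilon_i=\frac12$, these are the $g$-phase Whitham equations of KdV ($N=2g+1$) and NLS ($N=2g+2$).

That construction is local. It presupposes a non-degenerate critical point and a value of $g$, and it does not decide whether the speeds are distinct. Here we treat these questions for general exponents.

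We first determine all exponents in $(0,1)$ for which the system, with cycles attached to $g$ real gaps, is strictly hyperbolic (Theorem 1). For alternating exponents $\varepsilon,1-\varepsilon$, we then compare the values of $\Theta$ at configurations of different genera. An exact identity shows that $\Theta$ has a unique absolute maximum, and we bound its genus (Theorem 2). The maximiser solves the Cauchy problem globally and is a classical solution off a closed null set (Theorem 3). Finally, we show that this family of solutions connects the dispersive shocks of KdV with ordinary shocks (Theorem 4).

The KdV case $\varepsilon=\frac12$ has a long history. Hyperbolicity is due to Levermore [5], whose counting of zeros we adapt. The Cauchy problem was posed by Gurevich and Pitaevskii [6] and treated variationally by Lax and Levermore [7]. Dubrovin [8] described its solution as the absolute extremum of a functional on hyperelliptic curves of all genera, and his principle is the model for ours. Finiteness of the genus and generic regularity go back to [9] and [10], and global solutions with bounded genus were studied by Tian [11] and Grava [12]. For other exponents, the work known to us concerns algebraic and local properties: pseudopotentials [13], discretisation [14], confluence [15] and bi-flat structures [16]. The energy minimisation of [7, 9, 10] relies on a symmetric kernel, which is lost for $\varepsilon\ne\frac12$. Our arguments do not use it.

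## 2. Lauricella functions and Whitham-type equations

Let $g\ge1$, $N\ge2g+1$ and $0<\varepsilon_i<1$, and let $x$ range over the chamber $x_1>\dots>x_N$. We put
$$\Phi=\prod_i(z-x_i)^{-\varepsilon_i},\qquad\Psi=\prod_i(z-x_i)^{\varepsilon_i-1},\qquad\Pi=\prod_i(z-x_i)=\frac1{\Phi\Psi}.\tag{3}$$
Branches are principal, values on the real axis are taken from above, and a prime denotes $d/dz$. The cycles are attached to the *gaps* $J_k=(x_{2k},x_{2k-1})$, $k=1,\dots,g$, through
$$L_k[r]=\int_{J_k}r\,|\Phi|\,dz .$$
If $r$ has a pole at an end of $J_k$, the finite part is meant. In all cases $L_k[r]$ is a fixed multiple of a Pochhammer integral of $r\Phi$, so it may be differentiated under the integral sign. The functions $L_k[z^l]$ are Lauricella-type solutions of (2).

A real function with zero integral against a positive weight on an interval has a zero inside that interval. Hence a polynomial of degree less than $g$ which is annihilated by all $L_k$ vanishes. There is therefore a unique polynomial $W$ of degree less than $g$ with $L_k[W]=\delta_{k1}$. Its zeros lie in $J_2,\dots,J_g$, one in each, so $W(x_i)\ne0$. We expand at infinity:
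$$W\Phi=z^{-\kappa}\sum_{\alpha\ge1}H^\alpha z^{-\alpha},\qquad\kappa=\sum_i\varepsilon_i-g.\tag{4}$$
By Cramer's rule, $H^1$ and $H^2$ are, up to a common constant, the ratios of Levy transforms $1/f^1_{g-1}$ and $f^0_{g-1}/f^1_{g-1}$ of [1, Section 5]. Thus the Whitham-type system of [1] is (1) with
$$\lambda_i=\partial_iH^2/\partial_iH^1.\tag{5}$$

Suppose now that the exponents are *balanced*, that is,
$$\varepsilon_{2k-1}+\varepsilon_{2k}=1,\qquad k=1,\dots,g.\tag{6}$$
The rest of this section also applies to $g=0$, apart from the statements involving $W$. We have $\kappa>0$, and $\Phi,\Psi$ are holomorphic in the plane cut along the gaps and along $(-\infty,x_{2g+1}]$.

Let $Q$ be real on the real axis and holomorphic in a convex neighbourhood of $[x_N,x_1]$. We call $Q$ *normalised* if $\int Q|\Psi|\,dz=0$ over each of the $d=N-g-1$ intervals
$$J_1,\dots,J_g,\qquad(x_{2g+2},x_{2g+1}),\dots,(x_N,x_{N-1}).$$
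Then $p=\int_{x_{2g+1}}^zQ\Psi\,dz$ is single-valued in the cut neighbourhood. It vanishes at $x_{2g+1},\dots,x_N$ and takes equal values at the two ends of each gap.

Across any cut, $\Phi$ and $\Psi$ jump by reciprocal factors. Hence $p\Phi$ has no jump on $(-\infty,x_{2g+1})$, and $(p-p(x_{2k}))\Phi$ has none on $J_k$. Moreover, $(p-p(x_i))\Phi$ is holomorphic at $x_i$, with value $Q(x_i)/(\varepsilon_i\Pi'(x_i))$.

Let $Y$ be a polynomial in $z$ such that all $L_k[Y]$ are independent of $x$. The function
$$\partial_i(Y\Phi)=\Big(\partial_iY+\frac{\varepsilon_iY}{z-x_i}\Big)\Phi$$
has zero integral around each gap. On a loop around $J_k$ we may therefore replace $p$ by $p-p(x_{2k})$, and the residue theorem gives
$$\frac1{2\pi\mathrm i}\oint p\;\partial_i(Y\Phi)\,dz=\frac{Y(x_i)Q(x_i)}{\Pi'(x_i)},\tag{7}$$
where the contour surrounds $[x_N,x_1]$. This is a twisted bilinear relation (cf. [17]).

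A non-zero normalised polynomial has a zero in each of the $d$ intervals. So there is none of degree less than $d$, and there is one of every degree $n\ge d$. For such a polynomial, $z^{-\kappa}p$ is a Laurent series of degree $n-d$ at infinity. Consequently, there are unique normalised polynomials $P_\alpha$ of degree $d+\alpha-1$ whose integrals satisfy
$$p_\alpha=z^\kappa\big(z^{\alpha-1}+O(z^{-1})\big),\qquad\alpha\ge1.\tag{8}$$
The polynomial $P_1$ has one zero in each of the $d$ intervals and no others. Evaluating (7) at infinity with $Y=W$ and $p=p_\alpha$, we obtain
$$\partial_iH^\alpha=\frac{W(x_i)P_\alpha(x_i)}{\Pi'(x_i)},\qquad\lambda_i=\frac{P_2(x_i)}{P_1(x_i)}.\tag{9}$$
Thus $\partial_iH^1\neq0$, and the speeds take the form $dp_2/dp_1$ found in [3] for KdV.

## 3. Strict hyperbolicity

Assume (6) and fix a point of the chamber. The polynomial $Q=P_2-\lambda P_1$, where the constant $\lambda$ is the value of $\lambda_i$ at this point, is normalised and has degree $d+1$. Its zeros are $x_i$ and one point $q_l$ in each of the $d$ intervals. If $q_l^0$ are the zeros of $P_1$, then
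$$\frac{P_2}{P_1}-\lambda=\frac{\kappa+1}{\kappa}\,(z-x_i)\prod_{l=1}^d\frac{z-q_l}{z-q_l^0}.\tag{10}$$
The product is positive at every $x_j$. Hence $\lambda_j-\lambda_i$ has the sign of $x_j-x_i$.

Next, $\partial_i(Q\Psi)=\tilde Q\Psi$, where
$$\tilde Q=\partial_iQ+(1-\varepsilon_i)\frac{Q}{z-x_i}$$
is a normalised polynomial. By (8), its degree is less than $d$, so $\tilde Q=0$. The total derivative of $Q(x_i)$ with respect to $x_i$ is therefore $\varepsilon_iQ'(x_i)$. It also equals $P_1(x_i)\,\partial_i\lambda_i$, and (10) gives $\partial_i\lambda_i>0$.

Conversely, suppose that (6) fails. Let $k$ be the largest index with $\sigma=\varepsilon_{2k-1}+\varepsilon_{2k}\neq1$. Put $j=2g+1$ and, for $i\in\{2k-1,2k\}$, consider
$$D_i=\det\left(L_l\Big[\frac{z^{n}}{(z-x_i)(z-x_j)}\Big]\right)_{1\le l\le g,\ 0\le n<g}.$$
We show that one of these two determinants changes sign.

Each row with $l\ne k$ consists of the moments of a weight of constant sign. Divide it by the mass of this weight and shrink $J_l$ to a point $y_l$. The row tends to $(1,y_l,\dots,y_l^{g-1})$. Up to a non-zero factor of fixed sign, the determinant then tends to the finite-part integral
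$$K_i=\int_{J_k}\frac{w(z)\,dz}{|z-x_i|\,(x_{2k-1}-z)^{\varepsilon_{2k-1}}(z-x_{2k})^{\varepsilon_{2k}}(z-x_j)^{1+\varepsilon_j}},$$
where
$$w=\prod_{l<k}(y_l-z)^{1-\varepsilon_{2l-1}-\varepsilon_{2l}}\prod_{n>j}(z-x_n)^{-\varepsilon_n}.$$
The points $y_l$ with $l>k$ have cancelled because their gaps are balanced. The function $w$ is positive and analytic on $[x_j,x_{2k-1}]$, and we may vary $x_{2k}$ over the interior of this interval.

As $x_{2k}\uparrow x_{2k-1}$, rescaling $J_k$ to unit length shows that $K_i$ has the sign of
$$\Gamma(-\varepsilon_i)\,\Gamma(1-\sigma+\varepsilon_i)/\Gamma(1-\sigma),$$
which is the sign of $\sigma-1$.

As $\delta=x_{2k}-x_j\downarrow0$, substitute $z=x_{2k}+\delta\tau$. Then $K_{2k-1}$ and $K_{2k}$ are asymptotic to positive multiples of
$$\delta^{-\varepsilon_{2k}-\varepsilon_j}\,\Gamma(1-\varepsilon_{2k})\Gamma(\varepsilon_{2k}+\varepsilon_j)>0,\qquad\delta^{-1-\varepsilon_{2k}-\varepsilon_j}\,\Gamma(-\varepsilon_{2k})\Gamma(1+\varepsilon_{2k}+\varepsilon_j)<0$$
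respectively. Thus $D_{2k-1}$ takes both signs if $\sigma<1$, and $D_{2k}$ does if $\sigma>1$. Since the chamber is connected, some $D_i$ vanishes at a point of it.

At that point there is a polynomial $T\ne0$ of degree less than $g$ such that all $L_l$ annihilate $r=T/((z-x_i)(z-x_j))$. They also annihilate $r_n=\partial_n(W\Phi)/\Phi$, which has a simple pole at $x_n$ with residue $\varepsilon_nW(x_n)\ne0$. Choose $a_i,a_j$ so that $r-a_ir_i-a_jr_j$ has no poles. This is then a polynomial of degree less than $g$ annihilated by all $L_l$, so it vanishes. In particular, $(a_i,a_j)\ne0$.

Since $r\Phi=O(z^{-\kappa-3})$, the expansion (4) gives $a_i\partial_iH^\alpha+a_j\partial_jH^\alpha=0$ for $\alpha=1,2$. Hence either a denominator in (5) vanishes or $\lambda_i=\lambda_j$. We have proved the following.

**Theorem 1.** *Let $g\ge1$, $N\ge2g+1$ and $0<\varepsilon_i<1$. The speeds (5) have non-vanishing denominators and are pairwise distinct throughout the chamber if and only if (6) holds. In that case $\lambda_1>\dots>\lambda_N$, and the system is genuinely nonlinear, with $\partial_i\lambda_i>0$.*

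In particular, for these cycles, the superelliptic systems $\varepsilon_i=1/K$ proposed in [1] are strictly hyperbolic everywhere only if $K=2$.

## 4. Global critical points

To allow the genus to change, we balance the exponents across the intervals between the gaps as well. From now on,
$$N=2g+1,\qquad g\ge0,\qquad\varepsilon_{2k-1}=\varepsilon,\qquad\varepsilon_{2k}=1-\varepsilon,\qquad0<\varepsilon<1,\tag{11}$$
so that $\kappa=\varepsilon$ and $d=g$. Let $X_g$ be the set of configurations $1\ge x_1>\dots>x_{2g+1}\ge0$, and let $X=\bigcup_gX_g$. A configuration is determined by its set of *bands*
$$E_x=[x_1,\infty)\cup\bigcup_{k=1}^g[x_{2k+1},x_{2k}].$$
The complement $G_x=\mathbb R\setminus E_x$ consists of the $J_k$ and $(-\infty,x_{2g+1})$. Both $\Phi$ and $\Psi$ are real on $E_x$, while $e^{\mathrm i\pi\varepsilon}\Phi$ and $e^{-\mathrm i\pi\varepsilon}\Psi$ are real on $G_x$.

Let $U=\prod_k(z-c_k)$ be the monic polynomial of degree $g$ with all $L_k[U]=0$, so that $c_k\in J_k$. Put $\omega_x=U\Phi$. Then $z^\varepsilon\omega_x$ is holomorphic off $[0,1]$ and equals $1$ at infinity. On the real axis, $\arg\omega_x$ is $0$ on the bands, $\pi(1-\varepsilon)$ on the intervals $(x_{2k},c_k)$, and $-\pi\varepsilon$ elsewhere.

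Let $v\not\equiv0$ be real analytic on $[0,1]$. Fix ellipses $\gamma_1$ inside $\gamma_2$, with foci $0$ and $1$, such that $v$ is holomorphic on and inside $\gamma_2$. We define
$$\Theta(x)=\frac1{2\pi\mathrm i}\oint_{\gamma_1}V\omega_x\,dz,\qquad V=z^\varepsilon v,\tag{12}$$
and write $\Theta^\alpha$ for the case $v=z^{\alpha-1}$. By Cramer's rule, $\Theta$ is a ratio of determinants of Lauricella-type functions.

### The hodograph differential

By Cauchy's formula, $V'/\Psi=Q_0-R$. Here $Q_0$ is holomorphic on and inside $\gamma_2$, while $R$ is holomorphic off $[0,1]$ and vanishes at infinity. Add to $Q_0$ the polynomial $T$ of degree less than $g$ which makes $Q=Q_0+T$ normalised, and set $S_x=\int_{x_{2g+1}}^zQ\Psi\,dz$. Then
$$(S_x-V)'=(R+T)\Psi=O(z^{\varepsilon-2}),$$
and $z^{-\varepsilon}S_x$ has no jump on the negative axis. Hence
$$S_x=V+z^\varepsilon s_x,\tag{13}$$
where $s_x$ is holomorphic off $[0,1]$ and vanishes at infinity. For $\varepsilon=\frac12$, $dS_x$ is Krichever's differential [18].

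Property (13) determines the normalised function $Q$. Indeed, for $V=0$ it makes $Q$ a polynomial of degree less than $g$, so $Q=0$. Thus $S_x$ is linear in $v$, and $S_x=p_\alpha$ for $v=z^{\alpha-1}$. If $Q(x_j)=0$, the same argument applies to $\partial_j(Q\Psi)/\Psi$ and shows that
$$\partial_jS_x=0,\qquad\partial_jQ=-(1-\varepsilon_j)\frac{Q}{z-x_j}.\tag{14}$$

Since $(S_x-V)\partial_i\omega_x=O(z^{-2})$, we may replace $V$ by $S_x$ in the derivative of (12). Relation (7) then gives
$$\partial_i\Theta=\frac{U(x_i)Q(x_i)}{\Pi'(x_i)}.\tag{15}$$
Comparison with (9) shows that $\Theta^\alpha$ is a Combescure transform of $H^\alpha$, with factors $U(x_i)/W(x_i)$ independent of $\alpha$. So the $\Theta^\alpha$ have the same speeds (5), and their linear combinations have the same critical points, as the functions of [1]. We call $x$ *critical* if $Q(x_i)=0$ whenever $0<x_i<1$.

### A comparison identity

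On $[0,1]\setminus\{x_i\}$ define
$$A_x=\operatorname{Im}S_x,\qquad B_x=\operatorname{Im}(e^{-\mathrm i\pi\varepsilon}S_x'),\qquad C_x=A_x+B_x.$$
Then $A_x=0$ on $E_x$ and $B_x=0$ on $G_x$. The function $C_x$ is piecewise analytic and vanishes on no interval. Otherwise $Q\equiv0$, and (13) would force $v=-s_x\equiv0$. We call $x$ *admissible* if $C_x\ge0$.

Let $y\in X$ be another configuration, of any genus. On a component of $G_y$ with right end $b$, put
$$h_y(z)=\int_z^be^{\mathrm i\pi\varepsilon}\omega_y\,dz.$$
The signs of $\omega_y$ and the normalisation of $U$ show that $h_y$ is positive on $G_y$ and vanishes at all $y_i$.

Because $(S_x-V)(\omega_y-\omega_x)=O(z^{-2})$, we may replace $V$ by $S_x$ in the difference $\Theta(y)-\Theta(x)$. Collapsing the contour gives
$$\frac1{2\pi\mathrm i}\oint S_x\omega_y\,dz=-\frac1\pi\int_0^1\operatorname{Im}(S_x\omega_y)\,dz.$$
On $E_y$ the integrand is $A_x\omega_y$. On $G_y$ it is $-\operatorname{Im}(e^{-\mathrm i\pi\varepsilon}S_x)\,h_y'$, which becomes $B_xh_y$ after an integration by parts. There is no boundary term at $0$, since $e^{-\mathrm i\pi\varepsilon}S_x(0)$ is real. For $y=x$ the whole integral vanishes. We conclude that
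$$\Theta(x)-\Theta(y)=\frac1\pi\int_{E_y\setminus E_x}C_x\,\omega_y\,dz+\frac1\pi\int_{E_x\setminus E_y}C_x\,h_y\,dz,\tag{16}$$
and both weights are positive.

This identity has two consequences.

* If $x$ is admissible, then $\Theta(x)>\Theta(y)$ for every $y\neq x$.
* If $x\in X_g$ is not admissible, then $C_x<0$ on a small interval in $(0,1)$. Moving this interval from $G_x$ to $E_x$, or from $E_x$ to $G_x$, yields $y\in X_{g+1}$ with $\Theta(y)>\Theta(x)$.

The second step resembles policy improvement in optimal stopping. To produce an admissible configuration from it, we need compactness and a bound on the genus.

### Degeneration

Take a sequence $x^\nu\in X_g$ along which all $x_i$ and $c_k$ converge. Let $\omega$ be the product $U\Phi$ formed with the limiting values. The limiting bands which have not shrunk to points make up a set $E_y$, where $y$ has genus $g'\le g$. We claim that $\omega=\omega_y$.

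The boundary values of $\arg\omega_x$ show that $\operatorname{Im}(e^{\mathrm i\pi\varepsilon}\omega_x)\ge0$ in the upper half-plane. Hence the local exponents of $\omega$ are at least $-1$. At a point $a$ with exponent $-1$, we would have $e^{\mathrm i\pi\varepsilon}\omega\sim-r/(z-a)$ with $r>0$.

To exclude this, let $\Omega_x=\int_{x_{2g+1}}^z\omega_x\,dz$. The function $z^\varepsilon\Omega_x$ is single-valued off $[0,1]$. So $\Omega_x$ is obtained from the expansion of $\omega_x$ at infinity by termwise integration, and $\Omega_{x^\nu}$ converges locally uniformly off $(-\infty,1]$. On $E_x$, the function $\Omega_x$ is real and non-decreasing, so $0\le\Omega_x(x_i)\le\Omega_x(2)$. Therefore
$$\int_0^1\operatorname{Im}\big(e^{\mathrm i\pi\varepsilon}\omega_x(x_i+\mathrm i\tau)\big)\,d\tau=\operatorname{Re}\Big(e^{\mathrm i\pi\varepsilon}\big(\Omega_x(x_i)-\Omega_x(x_i+\mathrm i)\big)\Big)$$
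stays bounded along the sequence. By Fatou's lemma, the limiting integrand cannot behave like $r/\tau$. Thus all exponents of $\omega$ exceed $-1$.

Let $\Phi_y$ be the function (3) for $y$. The quotient $\omega/\Phi_y$ is real on the real axis outside a finite set, and its singularities are removable. It is therefore a monic polynomial of degree $g'$.

The integral of $\omega$ through the upper half-plane between interior points of two consecutive bands of $y$ is a limit of real numbers. So the integral over the gap between them is real. It also lies in $e^{-\mathrm i\pi\varepsilon}\mathbb R$, and hence is zero. This proves the claim.

It follows that $\Theta(x^\nu)\to\Theta(y)$. Thus $\Theta$ attains a maximum on $X_0\cup\dots\cup X_n$ for every $n$.

### The genus of a critical point

Let $x\in X_g$ be critical, and put
$$\psi=z^{1-\varepsilon}Q\Psi=\tilde v+\tilde s,\qquad\tilde v=\varepsilon v+zv',\qquad\tilde s=\varepsilon s_x+zs_x'.$$
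Note that $\tilde v\not\equiv0$. For $q\in[0,1]$, let $b_q$ map the interior of $\gamma_2$ conformally onto the unit disc, with $b_q(q)=0$. There is $\theta<1$ such that $|b_q|\le\theta$ on $\gamma_1$ for all such $q$.

The function $Q$ has a zero $q_k$ in each $J_k$ and vanishes at each $x_i\in(0,1)$. Hence
$$|(z-1)\psi|\Big/\prod_k|b_{q_k}|$$
is the modulus of a holomorphic function times non-negative powers of distances to points. It is therefore subharmonic inside $\gamma_2$. Writing $\|\cdot\|_l$ for the maximum modulus on $\gamma_l$, we obtain $\|\psi\|_1\le\text{const}\cdot\theta^g\|\psi\|_2$.

The Cauchy integral of $\psi$ over $\gamma_1$ equals $\tilde v$ inside $\gamma_1$ and $-\tilde s$ outside. Thus
$$\max_{[0,1]}|\tilde v|+\|\tilde s\|_2\le M\theta^g\big(\|\tilde v\|_2+\|\tilde s\|_2\big),$$
where $M$ depends only on the ellipses. If $M\theta^g\le1$, the terms in $\tilde s$ can be dropped, which gives
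$$\theta^{-g}\le M\,\|\tilde v\|_2\Big/\max_{[0,1]}|\tilde v|.\tag{17}$$
If $M\theta^g>1$, (17) follows from the maximum principle.

Now choose $n$ larger than every $g$ allowed by (17), and let $\beta$ maximise $\Theta$ on $X_0\cup\dots\cup X_n$. By (15), $\beta$ is critical, so its genus is less than $n$. By the second consequence of (16), it is admissible. By the first, it is the unique maximiser on all of $X$.

If $v$ is a polynomial of degree $n$, then $Q$ is a polynomial of degree $g+n$ with $g$ zeros in the gaps. So at most $n$ of the $\beta_i$ lie in $(0,1)$.

Conversely, let $x$ be any configuration with $n$ points in $(0,1)$. Take
$$Q=\pm T\prod_{0<x_i<1}(z-x_i),$$
where $T$ is the monic polynomial of degree $g$ which makes $Q$ normalised. This $Q$ belongs to a polynomial $v$ of degree $n$. As $T$ has one zero in each $J_k$, the function $C_x$ has no zeros off the $x_i$. At each $x_i\in(0,1)$, the difference $S_x-S_x(x_i)$ behaves like a real multiple of $(z-x_i)^{1+\varepsilon}$ for odd $i$ and of $(x_i-z)^{2-\varepsilon}$ for even $i$. In both cases $C_x$ has the same sign on the two sides. One choice of $\pm$ therefore makes $x$ admissible.

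**Theorem 2.** *Let $0<\varepsilon<1$, and let $v\not\equiv0$ be real analytic on $[0,1]$. The function (12) attains its supremum over configurations of all genera at exactly one point $\beta$. This point is critical, it is the only admissible configuration, and its genus obeys (17). If $v$ is a polynomial of degree $n$, then $g\le(n+1)/2$. The value $g=\lfloor(n+1)/2\rfloor$ is attained for every $n$ and $\varepsilon$.*

## 5. The Cauchy problem

For $g=0$ we have $p_1=(z-u)^\varepsilon$ and $p_2=(z+\varepsilon u)p_1$, where $u=x_1$. The system (1) is then the Hopf equation
$$\frac{\partial u}{\partial t_2}=(1+\varepsilon)\,u\,\frac{\partial u}{\partial t_1}.\tag{18}$$
Let $f$ be real analytic and non-decreasing on $[0,1]$. At $t_2=0$ we prescribe $u=0$ for $t_1<f(0)$, $u=1$ for $t_1>f(1)$, and $t_1=f(u)$ in between. A constant $f$ gives a step. We put
$$\phi(u)=t_1+(1+\varepsilon)t_2u-f(u),\qquad v(z)=\varepsilon\int_0^1\phi(\tau z)(1-\tau)^{\varepsilon-1}d\tau.\tag{19}$$
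Then $v=t_1+t_2z-v_0(z)$ with $v_0$ independent of $t=(t_1,t_2)$, so that $\Theta=\Theta^0+t_1\Theta^1+t_2\Theta^2$. The function $v$ vanishes identically for at most one value of $t$, and only if $f$ is affine. We omit this point. For all other $t$, let $\beta(t)$ be the maximiser of Theorem 2, and put
$$F(t)=\max_{x\in X}\Theta(x;t).$$

### Initial values

For $g=0$, the function
$$S_u=\varepsilon\int_u^z\phi(\tau)(z-\tau)^{\varepsilon-1}d\tau\tag{20}$$
satisfies (13). Hence $Q(u)=\varepsilon\phi(u)$, and (15) gives $\Theta(u)=\varepsilon\int_0^u\phi$.

Before breaking, that is, for $(1+\varepsilon)t_2\le\min f'$, the function $\phi$ is non-increasing. Let $u$ maximise $\int_0^u\phi$ on $[0,1]$. This is the solution of (18) given by characteristics. Since $\phi\ge0$ on $[0,u)$, (20) gives $A_u\ge0$ there. On $(u,1]$ we have
$$S_u'=\varepsilon\phi(u)(z-u)^{\varepsilon-1}+\varepsilon\int_u^z\phi'(\tau)(z-\tau)^{\varepsilon-1}d\tau\le0,$$
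so $B_u\ge0$. Thus $u$ is admissible and $\beta(t)=u$.

### Continuity and conservation laws

By (17), the genus of $\beta(t)$ is locally bounded. If $t^\nu\to t$, every subsequence of $\beta(t^\nu)$ has a further subsequence which converges or degenerates, as in Section 4, to some $y$. This $y$ maximises $\Theta(\cdot\,;t)$, so $y=\beta(t)$.

Hence $\omega_{\beta(t)}$ and $\Theta^\alpha(\beta(t))$ are continuous, and $E_{\beta(t)}$ is continuous in measure. The genus changes only when gaps or bands shrink to points, which is the matching condition of [6]. The function $F$ is a maximum of affine functions and has the continuous subgradient $(\Theta^1(\beta),\Theta^2(\beta))$. It is therefore convex and $C^1$.

A stronger extremal property holds. Let $x=\beta(t)$ and $y\in X$, and put $D=S_x-S_y=z^\varepsilon(s_x-s_y)$. This function is holomorphic in the upper half-plane, continuous up to the real axis, and zero at infinity. By admissibility,
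$$\operatorname{Im}D\ge0\ \text{ on }E_y,\qquad\operatorname{Im}(e^{-\mathrm i\pi\varepsilon}D')\ge0\ \text{ on }G_y.$$
A negative minimum of $\operatorname{Im}D$ would have to occur at some $a\in G_y$.

If $D$ is $C^1$ up to the boundary at $a$, Hopf's boundary lemma shows that $D'(a)$ is real and positive. This contradicts the second inequality. Since $x$ is critical and $1\in E_y$, the only other possibility is $a=x_{2g+1}=0$ with $D=D(0)+cz^\varepsilon+O(z)$ and $c$ real and non-zero. Then $B_x\ge0$ forces $c<0$, and $a$ is not a minimum.

Thus $\operatorname{Im}D\ge0$. For each $z$ in the upper half-plane, $\beta(t)$ therefore maximises $\operatorname{Im}(z^\varepsilon s_y)$ over $y\in X$. This expression is affine in $t$, with gradient $\operatorname{Im}(p_\alpha-z^{\varepsilon+\alpha-1})$, $\alpha=1,2$. Its maximum is convex in $t$ and has this gradient, evaluated at $\beta(t)$, almost everywhere. Equality of mixed derivatives gives
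$$\frac{\partial}{\partial t_2}\operatorname{Im}p_1(z;\beta(t))=\frac{\partial}{\partial t_1}\operatorname{Im}p_2(z;\beta(t))\tag{21}$$
in the sense of distributions on the whole $t$-plane.

### Regularity

Call $t$ *regular* if the following hold at $\beta(t)$:

* $Q'(\beta_i)\ne0$ whenever $0<\beta_i<1$;
* $Q(\beta_i)\neq0$ whenever $\beta_i\in\{0,1\}$;
* $C_\beta>0$ on $[0,1]\setminus\{\beta_i\}$.

We hold fixed those $x_i$ which equal $0$ or $1$. At a critical configuration, (14) gives, for each $i$ with $Q(x_i)=0$,
$$d[Q(x_i)]=P_1(x_i)\,dt_1+P_2(x_i)\,dt_2+\varepsilon_iQ'(x_i)\,dx_i.\tag{22}$$
Near a regular $t$, the implicit function theorem therefore yields an analytic family of critical configurations.

The three conditions persist along this family. Near the $x_i$, the sign of $C_x$ is fixed by the non-zero number $Q'(x_i)$ or $Q(x_i)$. Elsewhere, positivity persists by continuity. So the family is admissible and coincides with $\beta(t)$. By (22), the moving points satisfy
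$$\frac{\partial\beta_i}{\partial t_\alpha}=-\frac{P_\alpha(\beta_i)}{\varepsilon_iQ'(\beta_i)},$$
which gives (1) by (9). The fixed points satisfy (1) trivially.

Now fix $t_2$. If $t$ is not regular, then $x=\beta(t)$ is critical and one of the following holds:

1. $Q'(x_i)=0$ for a moving point, or $Q(x_i)=0$ for a fixed point;
2. $C_x(a)=C_x'(a)=0$ for some $a\in(0,1)\setminus\{x_i\}$, or $C_x(a)=0$ for some $a\in\{0,1\}\setminus\{x_i\}$.

Together with criticality, these conditions define countably many real analytic sets in the variables $(t_1,x)$ or $(t_1,x,a)$. Every real analytic set is a countable union of connected analytic manifolds [19].

On such a manifold, (22) gives $P_1(x_i)\,dt_1=0$ in the first case. In the second case, (14) gives
$$0=d[C_x(a)]=C^1_x(a)\,dt_1,$$
where $C^1_x$ is the function $C_x$ for $v=1$. Neither coefficient vanishes, because $P_1$ has exactly one zero in each $J_k$ and no others. So $t_1$ is constant on each manifold, and only countably many values of $t_1$ are not regular.

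**Theorem 3.** *Let $0<\varepsilon<1$, and let $f$ be real analytic and non-decreasing on $[0,1]$. The maximiser $\beta(t)$ has the following properties.*

*(a) Until breaking, it has genus zero and is the solution of (18) with the given initial data.*

*(b) Its genus is locally bounded, and its set of bands varies continuously in measure. The critical value $F$ is convex and $C^1$, with $\partial F/\partial t_\alpha=\Theta^\alpha(\beta)$.*

*(c) The conservation laws (21) hold for all times, across all changes of genus.*

*(d) There is a closed set, meeting each line $t_2=\mathrm{const}$ in at most countably many points, outside which the genus is locally constant and $\beta(t)$ is a real analytic solution of (1), (5).*

As an example, take the step $f=0$ and $t_2>0$. Then $v=t_1+t_2z$, so at most one $\beta_i$ lies in $(0,1)$. By (20), the configuration $u=0$ is admissible exactly when $-t_1/t_2\ge1+1/\varepsilon$, and $u=1$ exactly when $-t_1/t_2\le\varepsilon$. No $u\in(0,1)$ is admissible. In between, the solution is therefore the one-phase fan
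$$\beta=(1,\beta_2,0),\qquad\lambda_2(1,\beta_2,0)=-t_1/t_2.$$
In units of the characteristic speed of the state $u=1$, its edges move with speeds $\varepsilon/(1+\varepsilon)$ and $1/\varepsilon$. For $\varepsilon=\frac12$ these are $\frac13$ and $2$, the values of [6] after the reflection $u\to1-u$. As $\varepsilon\to1$, the first tends to the Rankine–Hugoniot speed $\frac12$.

## 6. The entropy limit

The last observation extends to all data of Section 5. Define the mean field
$$\bar u=\frac1\varepsilon\frac{\partial F}{\partial t_1}=\frac1\varepsilon\Big(\sum_i\varepsilon_i\beta_i-\sum_kc_k\Big).$$
It equals $u$ in genus zero. For $\varepsilon=\frac12$, it is the usual phase average of the finite-gap KdV wave.

For any $x\in X$, we have
$$z^\varepsilon\omega_x=\exp\int_0^1\frac{\xi(\tau)}{z-\tau}\,d\tau,$$
where $\xi=\varepsilon$ on $(0,x_{2g+1})$ and on the intervals $(c_k,x_{2k-1})$, $\xi=\varepsilon-1$ on the intervals $(x_{2k},c_k)$, and $\xi=0$ on the bands. Replacing $\xi$ by the indicator function of $\{\xi>0\}$ changes it by at most $1-\varepsilon$. Hence, on $\gamma_1$ and uniformly in $x$ and $g$,
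$$z^\varepsilon\omega_x=\frac{z\prod_{k=1}^g(z-c_k)}{\prod_{k=1}^{g+1}(z-x_{2k-1})}+O(1-\varepsilon)=z\sum_{k=1}^{g+1}\frac{\mu_k}{z-x_{2k-1}}+O(1-\varepsilon).$$
Since the zeros and poles interlace, the $\mu_k$ are positive, and they add up to $1$.

Put $\chi(z)=t_1z+t_2z^2-\int_0^zf$. From (19) and the estimate
$$\int_0^1|\varepsilon(1-\tau)^{\varepsilon-1}-1|\,d\tau\le2(1-\varepsilon),$$
we get $zv=\chi+O(1-\varepsilon)$ on $\gamma_1$. Substitution into (12) gives
$$\Theta(x;t)=\sum_k\mu_k\,\chi(x_{2k-1})+O\big((1-\varepsilon)(1+|t|)\big),$$
uniformly on $X$. The sum is at most $\max_{[0,1]}\chi$, and this value is attained in genus zero. Therefore
$$|F(t)-F_*(t)|\le M_f\,(1-\varepsilon)(1+|t|),\qquad F_*(t)=\max_{0\le u\le1}\Big(t_1u+t_2u^2-\int_0^uf\Big),\tag{23}$$
where $M_f$ depends only on $f$.

For $t_2\ge0$, $F_*$ is given by Hopf's formula. It is the viscosity solution of $\partial_{t_2}F_*=(\partial_{t_1}F_*)^2$ with the convex initial value $F_*(t_1,0)$ [20]. Its $t_1$-derivative is thus the entropy solution of (18) with $\varepsilon=1$. Derivatives of convergent convex functions converge wherever the limit is differentiable, and we arrive at the following.

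**Theorem 4.** *The estimate (23) holds for all $0<\varepsilon<1$. As $\varepsilon\to1$, the mean field $\bar u$ converges to the entropy solution of $u_{t_2}=2uu_{t_1}$ with the same initial data, at every point of $t_2>0$ which does not lie on a shock.*

The conditions $A_x\ge0$, $B_x\ge0$, $A_xB_x=0$ form a thin obstacle problem with an oblique derivative. Fernández-Real and Ros-Oton [21] studied the regularity theory of such problems and found the free-boundary exponents which appear here as $1+\varepsilon$ and $2-\varepsilon$. Their results have not been used above.

Theorem 2 holds for any analytic $v\not\equiv0$, so it also selects a unique critical point when the higher times $t_\alpha z^{\alpha-1}$ are added. Uniqueness refers throughout to admissible configurations. We have not treated non-monotone or merely smooth data, nor do we claim that the systems with $\varepsilon\ne\frac12$ arise by averaging a dispersive equation.
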